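\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newcommand{\fs}{\mathsf s}
\newcommand{\fx}{\mathsf x}
\newcommand{\fy}{\mathsf y}
\newcommand{\fz}{\mathsf z}
\newcommand{\Nash}{\textnormal{\textsc{Three-Player Nash}}}
\newcommand{\ARVI}{\textnormal{\textsc{Affine-Reciprocal VI}}}
\newcommand{\Menu}{\textnormal{\textsc{Menu Equilibrium}}}
\newcommand{\HZ}{\textnormal{\textsc{HZ Allocation}}}

\title{A Short Proof of the FIXP-Completeness of\\ Hylland--Zeckhauser Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

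\begin{document}
\maketitle

\begin{abstract}
The Hylland--Zeckhauser (HZ) mechanism assigns $n$ goods to $n$ agents by letting each agent buy a lottery with one unit of artificial money. Liu, Tao, and Yan recently proved that finding an exact HZ equilibrium is FIXP-complete, even if only the allocation is required. Their gates disturb the variables they read, and a long quantitative analysis is needed to show that the disturbances vanish in equilibrium. We give a short, self-contained proof of the same theorem. Its main ingredient is a gadget of three traders whose effect on its input is a known constant. These gadgets compose exactly, so the reduction needs no error analysis.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{one-sided matching market} has $n$ agents and $n$ indivisible goods, and each agent is to get one good without any payment. Hylland and Zeckhauser \cite{HZ79} proposed to sell the goods in probability shares, for artificial money. Every agent has budget one and buys a lottery that she likes best among those she can afford. They showed that there are always prices at which the chosen lotteries use up each good exactly. The resulting allocation is envy-free, and it can be implemented by drawing a random perfect matching.

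\subsection{Hardness of Exact Computation}

The following is known about computing these equilibria.
\begin{itemize}[label=-,leftmargin=*]
\item Vazirani and Yannakakis \cite{VY25} give a rational market with only irrational equilibria. They place the exact problem in the class FIXP of Etessami and Yannakakis \cite{EY10} and conjecture that it is complete.
\item Chen, Chen, Peng, and Yannakakis \cite{CCPY22} prove that approximate equilibria are PPAD-hard to find.
\item Liu, Tao, and Yan \cite{LTY26} prove the conjecture. As far as we know, theirs is the only proof so far. Their paper also gives an approximation algorithm, a separate result that we do not consider.
\end{itemize}
We give a new proof of their completeness theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LTY26}}]\label{thm:main}
Finding an exact HZ equilibrium of a market with rational utilities is FIXP-complete under separable linear reductions. It remains FIXP-hard if the output is the allocation alone.
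\end{theorem}

The obstacle in such a reduction is that an agent reads a price by buying the good, and her purchase then moves that price. Liu, Tao, and Yan let this happen. They bound the disturbance and the arithmetic error of each gate, tune parameters gadget by gadget, and sum the bounds over the circuit to conclude that all errors are zero.

We instead make the disturbance constant. An agent who reads a variable $x$ chooses between two goods whose prices exceed her budget by $-x$ and by $4y-x$. Whatever mixture she buys, it contains the term $-x$ exactly once, and only its $y$-part varies. Two further agents force the second good to behave like the combination $4y-x$. They are mirror images of each other, so their own effects cancel. We call this gadget a \emph{wire} (Lemma~\ref{lem:wire}). Wires give arbitrary affine functions, one more agent gives a reciprocal, and these operations suffice to write down the Nash conditions of a three-player game. Table~\ref{tab:compare} compares the two proofs.

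\begin{table}[t]
\centering\small
\caption{The Two Hardness Proofs}\label{tab:compare}
\smallskip
\begin{tabularx}{\linewidth}{@{}lYY@{}}
\toprule
Task & Liu, Tao, and Yan \cite{LTY26} & This paper\\
\midrule
Composing gates & Gate, gadget, and feedback estimates; tuned parameters; a global error bound & One exact identity\\
\addlinespace
Multiplication & 26 gates, with offsets and intervals tracked & Six coordinates in a fixed interval\\
\addlinespace
Rational coefficients & Built bit by bit, as the graph data must be unary & Written directly into the utilities\\
\addlinespace
Determining prices & Estimates on reference and cross-node consumption & A count of goods and agents\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Ideas Taken from Earlier Work}

The layout of our market comes from \cite{LTY26}. That paper introduced the class of identical agents for each variable, the reference good whose price is fixed by balanced supplies, and the box conditions that arise from free goods. It also uses agents who mix two goods to produce reciprocal terms, and it reserves single goods for reading the output. We use these ideas, but none of its lemmas.

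Obtaining a square from reciprocals is a form of Hua's identity \cite{Hua49}, and it appears in \cite{LTY26} as well. Shimizu \cite{Shi26} uses it to show that circuits with clipped affine gates and a reciprocal gate are FIXP-complete. Our Theorem~\ref{thm:vi} is a variant of that result, with essentially the same squaring gadget. Buying a fixed amount of the input and spending the rest on the output is the principle behind the Fisher-market inverter of Deligkas, Fearnley, Hollender, and Melissourgos \cite{DFHM24}, who obtain it from capped utilities.

What is new here is the wire, which achieves this behavior exactly with linear utilities and unit demand, together with the shorter price analysis in Section~\ref{sec:market}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Let $[n]=\{1,\dots,n\}$. All rational inputs are given in binary. A sans-serif letter such as $\fx$ is a formal variable, and the italic letter $x$ is its value.

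\paragraph{Utilities, Allocations, and Equilibrium.}
A market is a rational matrix $v\in[0,1]^{n\times n}$, with a row for each agent and a column for each good. A \emph{bundle} is a probability distribution over the goods. Its utility and cost are expectations, and an agent \emph{holds} the goods in the support of her bundle. An \emph{allocation} is a doubly stochastic matrix $X$, whose rows are the agents' bundles.

\begin{definition}[HZ Equilibrium \cite{HZ79}]
An allocation $X$ and prices $p\ge0$ form an HZ equilibrium if each agent's bundle costs at most one and maximizes her utility among all bundles of cost at most one.
\end{definition}

As in \cite{CCPY22,LTY26}, an agent need not choose a cheapest optimal bundle. Requiring this would only remove equilibria, so the hardness result covers that version too. A positive affine transformation of a row of $v$ does not change the equilibria. We may therefore construct arbitrary rational utilities and rescale each row into $[0,1]$ at the end.

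\paragraph{Prices and Demand.}
An agent is \emph{satiated} if her optimal utility equals her largest utility for a single good. The following standard facts hold for any real prices and any budget $B$ for which some bundle is affordable.

\begin{lemma}\label{lem:demand}
Consider an unsatiated agent with utilities $(v_g)_g$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Every optimal bundle costs exactly $B$.
\item There are $\rho\in\mathbb R$ and $\sigma>0$ such that $p_g\ge\rho+\sigma v_g$ for every good $g$, with equality on the support of every optimal bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
An optimal bundle costing less than $B$ could be improved by mixing in a little of a favorite good. This proves (i). For (ii), let $(\lambda,\mu)$ solve the dual linear program, which minimizes $\lambda B+\mu$ subject to $\lambda\ge0$ and $v_g\le\lambda p_g+\mu$ for all $g$. If $\lambda=0$, the optimal value would be at least $\max_gv_g$. So $\lambda>0$. Take $\sigma=1/\lambda$ and $\rho=-\mu/\lambda$, and apply complementary slackness.
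\end{proof}

\paragraph{Nash Equilibrium and FIXP.}
A \emph{separable linear} (SL) reduction maps instances in polynomial time. From any solution of the target instance, it recovers each coordinate of a source solution as an affine function of one target coordinate. The indices and the rational coefficients are computed in polynomial time from the source instance. FIXP is the class of problems that SL-reduce to finding a Brouwer fixed point of a map given by an algebraic circuit \cite{EY10}. We rely on two published results.
\begin{itemize}[label=-,leftmargin=*]
\item \Nash, the problem of finding an exact mixed Nash equilibrium of a three-player game with rational payoff tables, is FIXP-complete under SL reductions \cite{EY10}.
\item Finding an exact HZ equilibrium of a rational market is in FIXP \cite{VY25}.
\end{itemize}

\paragraph{Variational Inequalities.}
A value $s\in[a,b]$ and a real number $F$ satisfy the \emph{box condition} if
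\[
 F>0\ \Longrightarrow\ s=b,\qquad\qquad F<0\ \Longrightarrow\ s=a.
\]
In particular, $F=0$ whenever $a<s<b$. A variational inequality (VI) on a box imposes one such condition on each coordinate.

\section{FIXP-Hardness}\label{sec:hardness}

\subsection{Overview of the Reduction}

The proof consists of three SL reductions:
\[
 \begin{gathered}
 \Nash\ \longrightarrow\ \ARVI\\
 \longrightarrow\ \Menu\ \longrightarrow\ \HZ.
 \end{gathered}
\]
We define the problems here and give the reductions in the next three subsections.

\paragraph{From \Nash{} to \ARVI{} (Section~\ref{sec:vi}).}
The first problem is a VI in which each function is affine except for one term in its own coordinate.

\begin{definition}[\ARVI]
\leavevmode\par
\noindent\textbf{Input:} Functions $f_j(s)=A_j(s)+e_j/(1+s_j)$ for $j\in[d]$, where $A_j$ is an affine function of $s\in\mathbb R^d$ with rational coefficients and $e_j\ge0$ is rational.

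\noindent\textbf{Output:} A point $s\in[1,2]^d$ such that $s_j$ and $f_j(s)$ satisfy the box condition for every $j$.
\end{definition}

\begin{theorem}\label{thm:vi}
\ARVI{} is FIXP-hard under SL reductions.
\end{theorem}

\paragraph{From \ARVI{} to \Menu{} (Section~\ref{sec:menu}).}
The second problem is an idealized market in which prices are measured relative to the budget. It has variables $\fs_1,\dots,\fs_k$, and the value $s_i$ lies in a rational interval $[a_i,b_i]$ with $0<a_i\le b_i$. An \emph{item} is a formal term $c\,\fs_i$ with rational $c\ne0$, and its cost is $cs_i$. A \emph{trader} has a \emph{menu}, which is a list of two or three distinct items. The first item must have a negative coefficient and the last a positive one.

The $r$th item on the menu gives the trader utility $r$. A lottery over her menu is \emph{optimal} if it maximizes expected utility subject to having expected cost at most zero. Her \emph{purchase} is the linear form obtained by summing her items, weighted by their probabilities. Write the sum of all purchases as $\sum_iF_i\,\fs_i$. We call $F_i$ the \emph{load} on $\fs_i$.

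A \emph{menu equilibrium} consists of values $s_i\in[a_i,b_i]$ and an optimal lottery for each trader, such that $s_i$ and $F_i$ satisfy the box condition for every $i$.

\begin{definition}[\Menu]
\leavevmode\par
\noindent\textbf{Input:} The intervals of $k$ variables and the menus of $W\ge1$ traders.

\noindent\textbf{Output:} A vector $(\pi_t)_{t\in[W]}$ such that, in some menu equilibrium, each trader $t$ chooses her last item with probability $\pi_t$.
\end{definition}

\begin{theorem}\label{thm:menu}
\Menu{} is FIXP-hard under SL reductions.
\end{theorem}

\paragraph{From \Menu{} to \HZ{} (Section~\ref{sec:market}).}
The last reduction realizes the idealized market as an HZ market.

\begin{definition}[\HZ]
\leavevmode\par
\noindent\textbf{Input:} A rational matrix $v\in[0,1]^{n\times n}$.

\noindent\textbf{Output:} An allocation $X$ that forms an HZ equilibrium with some prices.
\end{definition}

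\begin{theorem}\label{thm:market}
\HZ{} is FIXP-hard under SL reductions.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:market} gives hardness, whether or not prices are part of the output. Membership is the result of \cite{VY25} stated above.
\end{proof}

\subsection{\texorpdfstring{From \Nash{} to \ARVI}{From Three-Player Nash to Affine-Reciprocal VI}}\label{sec:vi}

We use the usual complementarity conditions for a Nash equilibrium and compute the products in them from reciprocals.

\subsubsection{Construction}

Scale the payoffs by a positive constant so that their absolute values sum to less than $1/2$. Let $U_{ij}(\xi)$ be the bilinear polynomial that gives player $i$'s payoff from strategy $j$ against the profile $\xi$. Then $|U_{ij}(\xi)|<1/2$ whenever all entries of $\xi$ lie in $[0,1]$. Each coordinate below is a coordinate of $s\in[1,2]^d$, shifted by a constant.

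\paragraph{1. Create the Strategy Coordinates.}
Create $\xi_{ij}\in[0,1]$ for each player $i$ and strategy $j$, and $w_i\in[-1/2,1/2]$ for each player $i$.

\paragraph{2. Create the Squares.}
For every two strategy coordinates $\xi',\xi''$ and each of the two expressions $\tau=(\xi'\pm\xi'')/2$, create coordinates $\alpha,\beta,\gamma\in[2,3]$. Their functions are, in this order,
\begin{equation}\label{eq:square}
 \frac{12}{\alpha}-(5+\tau),\qquad
 \frac{12}{\beta}-(5-\tau),\qquad
 \frac{12}{\gamma}-(\alpha+\beta).
\end{equation}
Each of $\alpha,\beta,\gamma$ is one plus a coordinate of $s$, so these functions have the required form.

\paragraph{3. Impose the Nash Conditions.}
In $U_{ij}$, write each product as
\[
 \xi'\xi''=\Bigl(\frac{\xi'+\xi''}{2}\Bigr)^2-\Bigl(\frac{\xi'-\xi''}{2}\Bigr)^2,
\]
and replace each square $\tau^2$ by $25-10\gamma$, using the coordinate $\gamma$ created for $\tau$. Call the resulting affine expression $\widehat U_{ij}$. The function of $\xi_{ij}$ is $\widehat U_{ij}-w_i$, and the function of $w_i$ is $\sum_j\xi_{ij}-1$.

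\subsubsection{Proof of Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:vi}]
Take any solution. Each expression in parentheses in \eqref{eq:square} lies in $[4,6]$. Hence each function there is nonnegative when its own coordinate is $2$ and nonpositive when it is $3$. The box conditions therefore make all three functions zero, which gives
\[
 \gamma=\Bigl(\frac1{5+\tau}+\frac1{5-\tau}\Bigr)^{-1}=\frac{25-\tau^2}{10}.
\]
Thus $\widehat U_{ij}=U_{ij}(\xi)\in(-1/2,1/2)$.

Fix a player $i$. If $\sum_j\xi_{ij}>1$, then $w_i=1/2$, which forces $\xi_{ij}=0$ for all $j$. If $\sum_j\xi_{ij}<1$, then $w_i=-1/2$, which forces $\xi_{ij}=1$ for all $j$. Both are contradictions, so $\sum_j\xi_{ij}=1$.

Now let $\xi_{ij}>0$ and $h\ne j$. Then $\xi_{ih}<1$, and the box conditions give $U_{ij}(\xi)\ge w_i\ge U_{ih}(\xi)$. So $\xi$ is a Nash equilibrium. The construction takes polynomial time, and each $\xi_{ij}$ is a coordinate of $s$ minus one.
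\end{proof}

\subsection{\texorpdfstring{From \ARVI{} to \Menu}{From Affine-Reciprocal VI to Menu Equilibrium}}\label{sec:menu}

We choose menus for which the load on $\fs_j$ is exactly $f_j(s)/s_j$.

\subsubsection{The Wire}

Let $\fx$ and $\fy$ be variables, possibly the same, whose intervals lie in $[1,2]$. Let $c$ be rational with $0<|c|\le1$. A \emph{wire from $\fx$ to $\fy$ with gain $c$} consists of a new variable $\fz$ with interval $[1,8]$ and the following three traders. No other trader uses $\fz$.
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Trader & Menu\\
\midrule
Broker $P$ & $(-2\fx,\ \fz,\ 8\fy)$\\
Broker $Q$ & $(-8\fy,\ -\fz,\ 2\fx)$\\
Reader & $(-c\fx,\ c\fz)$ if $c>0$, and $(c\fz,\ -c\fx)$ if $c<0$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:wire}
In every menu equilibrium, the reader chooses $c\fz$ with probability $x/(4y)$, and the purchases of the three traders sum to
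\begin{equation}\label{eq:wire}
 -c\,\fx+\frac{cx}{y}\,\fy.
\end{equation}
\end{lemma}

\begin{proof}
A trader's last item has positive cost, so she is unsatiated. By Lemma~\ref{lem:demand}(i), every optimal lottery costs exactly zero. In particular, the reader chooses $c\fz$ with probability $x/(x+z)$, and her purchase is
\begin{equation}\label{eq:reader}
 -c\,\fx+\frac{cx}{x+z}\,(\fx+\fz).
\end{equation}

\emph{The brokers force $z=4y-x$.}
A broker gets the same utility from her middle item as from the even mixture of her outer items. For $P$ these two options cost $z$ and $4y-x$. For $Q$ they cost $-z$ and $-(4y-x)$. If the two costs differ, an optimal lottery contains none of the dearer option, because an exchange would give an optimal lottery of negative cost.

Suppose $z<4y-x$. Then $Q$ does not use $-\fz$, and $P$ does not use both outer items. Since $-2\fx$ is her only item of negative cost, $P$ mixes $-2\fx$ with $\fz$. The load on $\fz$ is
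\[
 \frac{2x}{2x+z}+\frac{cx}{x+z}>0,
\]
because $|c|\le1$ and $2x/(2x+z)>x/(x+z)$. The box condition gives $z=8$, contradicting $z<4y-x\le7$.

Suppose $z>4y-x$. Then $P$ does not use $\fz$, and $Q$ does not use both outer items. Since $2\fx$ is her only item of positive cost, $Q$ mixes $2\fx$ with $-\fz$. The load on $\fz$ is
\[
 -\frac{2x}{2x+z}+\frac{cx}{x+z}<0.
\]
The box condition gives $z=1$, contradicting $z>4y-x\ge2$.

Hence $z=4y-x$, and the reader's probability is $x/(4y)$. Moreover $z\in[2,7]$ is interior to its interval, so the load on $\fz$ is zero.

\emph{The brokers cancel.}
The sum of the three purchases has no $\fz$-term, so it does not change if we substitute $4\fy-\fx$ for $\fz$ in each purchase. This substitution preserves costs, and it turns each broker's middle item into the average of her outer items. The purchases of $P$ and $Q$ become
\[
 -2\fx+\theta_P(2\fx+8\fy)\qquad\text{and}\qquad 2\fx-\theta_Q(2\fx+8\fy)
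\]
for some numbers $\theta_P,\theta_Q$. Both cost zero, so $\theta_P=\theta_Q=2x/(2x+8y)$ and they cancel. The same substitution turns \eqref{eq:reader} into \eqref{eq:wire}.
\end{proof}

\subsubsection{Construction}

Let $f_1,\dots,f_d$ be an instance of \ARVI.

\paragraph{1. Create the Variables and Gains.}
Create $\fs_1,\dots,\fs_d$ with interval $[1,2]$ and $\fs_0$ with interval $[1,1]$. Using $s_0=1$ for the constant terms, define $c_{ij}$ for $0\le i,j\le d$ by
\[
 A_j(s)+e_j=\sum_{i=0}^dc_{ij}s_i\quad(j\in[d]),
 \qquad\qquad c_{i0}=-\sum_{j=1}^dc_{ij}.
\]
Multiplying all $f_j$ by a positive constant does not change the solutions, so we may assume that all $|c_{ij}|\le1$.

\paragraph{2. Add the Traders.}
For each $c_{ij}\ne0$, add a wire from $\fs_i$ to $\fs_j$ with gain $c_{ij}$. For each $e_j>0$, add a trader with menu $(-e_j\fs_j,\ e_j\fs_0)$.

\paragraph{3. Add the Outputs.}
For each $j\in[d]$, add two more wires from $\fs_j$ to $\fs_0$, with gains $1$ and $-1$. Let $t_j$ be the reader of the wire with gain $1$.

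\subsubsection{Proof of Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:menu}]
Take a menu equilibrium and fix $j\in[d]$. We compute the load on $\fs_j$ from Lemma~\ref{lem:wire}. The wires of Step~3 cancel in pairs. Among the wires of Step~2, those leaving $\fs_j$ contribute $-\sum_{h=0}^dc_{jh}=0$, and those entering it contribute $\sum_{i=0}^dc_{ij}s_i/s_j$. The trader with menu $(-e_j\fs_j,e_j\fs_0)$, if present, has a lottery of cost zero, so she chooses her first item with probability $1/(1+s_j)$. Altogether,
\[
 F_j=\frac{A_j(s)+e_j}{s_j}-\frac{e_j}{1+s_j}=\frac{f_j(s)}{s_j}.
\]
Thus $F_j$ and $f_j(s)$ have the same sign, and $(s_1,\dots,s_d)$ solves the given instance. Lemma~\ref{lem:wire} also gives $s_j=4\pi_{t_j}$. The construction takes polynomial time, so it is an SL reduction, and Theorem~\ref{thm:vi} completes the proof.
\end{proof}

\subsection{\texorpdfstring{From \Menu{} to \HZ}{From Menu Equilibrium to HZ Allocation}}\label{sec:market}

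Each item becomes a type of good, and each trader becomes an agent. Each variable gets a class of identical agents, its \emph{dealers}, who set the prices of its goods and buy what the traders leave.

\subsubsection{Construction}

Take an instance with $k$ variables and $W$ traders. With $c\,\fs_i$ ranging over all items on the menus, set
\[
 K=\max|c|\,b_i,\qquad \delta=\min|c|\,a_i,\qquad M=W+k.
\]

\paragraph{1. Create the Goods.}
Let $C_i$ be the set consisting of $\pm K/b_i$ and of $\pm c$ for every item $c\,\fs_i$ on a menu. This set is symmetric about zero, and its extreme elements are $\pm K/b_i$. Create a type $(i,c)$ for each $i\in[k]$ and $c\in C_i$, and one \emph{reference} type. Each type consists of $M$ goods. The $S_i=M|C_i|$ goods of the types $(i,c)$ \emph{belong to} $i$. Goods that belong to another variable are \emph{foreign} to $i$.

\paragraph{2. Create the Dealers.}
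Variable $i$ has $S_i+1$ dealers. They have utility $c$ for goods of type $(i,c)$, utility $0$ for reference goods, and utility $-K/a_i$ for foreign goods. The last value is their lowest utility.

\paragraph{3. Create the Traders.}
Identify the item $c\,\fs_i$ with the type $(i,c)$. For each trader $t$, choose a \emph{personal good} $g_t$ from the type of her last item. Since $M>W$, these goods can be chosen distinct. Her \emph{menu goods} are $g_t$ and all goods of her other items. She has utility $r$ for the menu goods of her $r$th item, and utility $-2K/\delta$ for every good that is not a menu good.

\medskip
There are $n=M+\sum_iS_i$ goods and $W+\sum_i(S_i+1)=n$ agents. Since $n\le M(1+2k+6W)$, the construction takes polynomial time.

\subsubsection{Proof of Correctness}

We first determine the prices. It is convenient to rescale money so that the budget is $K$.

\begin{lemma}\label{lem:prices}
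Every equilibrium allocation $X$ is also an equilibrium allocation for budget $K$ and nonnegative prices of the form
\[
 p_{\mathrm{ref}}=K,\qquad p_{(i,c)}=K+cs_i,\qquad s_i\in[a_i,b_i].
\]
If a dealer of $i$ holds a foreign good, then that good is free and $s_i=a_i$.
\end{lemma}

\begin{proof}
No dealer is satiated in an equilibrium, because the $S_i+1$ dealers of $i$ have the same optimal utility and only $M$ favorite goods. So a satiated agent is a trader who holds only her personal good.

\emph{Normalizing the prices.}
Suppose a good $g$ costs more than a cheapest good $g'$ of its type. Any agent whose personal good is not $g$ likes $g'$ at least as much as $g$. Such an agent does not hold $g$. This is clear if she is satiated, and otherwise exchanging $g$ for $g'$ would contradict Lemma~\ref{lem:demand}(i). So $g$ is the personal good of a trader who holds all of it. Lower its price to that of $g'$. This trader's bundle stays affordable and optimal, and no other agent's spending or optimal utility changes. Repeating this step, we may assume that each type has a single price.

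The average price equals the average spending, so it is at most one. A dealer's favorite good costs more than one, and hence the smallest price $p_{\min}$ is less than one. Replace each price $p$ by $K(p-p_{\min})/(1-p_{\min})$, and replace the budget by $K$. The affordable bundles do not change. Now all prices are nonnegative, some good is free, and the average price is at most $K$.

\emph{The prices of each variable lie on a line.}
Apply Lemma~\ref{lem:demand}(ii) to the common demand problem of the dealers of $i$. Call the intercept $\rho_i$ and the slope $s_i>0$. Then
\begin{equation}\label{eq:dual}
 p_{(i,c)}\ge\rho_i+cs_i,\qquad
 p_{\mathrm{ref}}\ge\rho_i,\qquad
 0\ge\rho_i-Ks_i/a_i.
\end{equation}
The last inequality comes from a free good, whose utility is at least $-K/a_i$. A foreign good held by these dealers has price $\rho_i-Ks_i/a_i$. Since prices are nonnegative,
\begin{equation}\label{eq:foreign}
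 \text{if a dealer of $i$ holds a foreign good, then it is free and }\rho_i=Ks_i/a_i.
\end{equation}

We claim that $p_{(i,c)}=\rho_i+cs_i$ for every $c\in C_i$. This holds if some dealer of $i$ holds a good of type $(i,c)$, so suppose none does. The other goods of $i$ and the reference goods together number $S_i$, which is too few for $S_i+1$ dealers. So these dealers hold a foreign good, and $\rho_i=Ks_i/a_i$. Also, the $W$ traders cannot take all $M$ goods of type $(i,c)$. A dealer of another variable therefore holds one, and this type is free by \eqref{eq:foreign}. The claim now follows from
\[
 0=p_{(i,c)}\ge\rho_i+cs_i\ge\rho_i-Ks_i/a_i=0.
\]
Because $C_i$ is symmetric, the goods of $i$ have total price $S_i\rho_i$.

\emph{All intercepts equal $K$.}
If $\rho_i<p_{\mathrm{ref}}$, then the dealers of $i$ hold no reference good. By \eqref{eq:foreign} and Lemma~\ref{lem:demand}(i), they spend their entire budgets on goods of $i$. This gives $(S_i+1)K\le S_i\rho_i$, so $\rho_i>K$. If this happened for some $i$, then $p_{\mathrm{ref}}>K$, and every $\rho_j$ would exceed $K$, whether it equals $p_{\mathrm{ref}}$ or is smaller. The average price would then exceed $K$, which is impossible.

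So $\rho_i=p_{\mathrm{ref}}$ for all $i$. Hence $p_{\mathrm{ref}}$ is the average price, and also the average spending. An unsatiated agent spends $K$, and a satiated trader spends $p_{\mathrm{ref}}+cs_i$ for some $i$ and some $c>0$. If $p_{\mathrm{ref}}<K$, every agent would spend more than the average. Therefore $p_{\mathrm{ref}}=K$.

With $\rho_i=K$, the last inequality in \eqref{eq:dual} says $s_i\ge a_i$, and \eqref{eq:foreign} is the last assertion of the lemma. Finally, the price of type $(i,-K/b_i)$ is nonnegative, so $s_i\le b_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:market}]
Let $X$ be an equilibrium allocation, and take the prices and values $s_i$ from Lemma~\ref{lem:prices}. We show that these values and the traders' bundles form a menu equilibrium. Every agent's favorite goods cost more than $K$, so every agent is unsatiated and spends exactly $K$.

\emph{The traders choose optimal lotteries.}
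Fix a trader and take $\rho,\sigma$ from Lemma~\ref{lem:demand}(ii). Her bundle costs $K$ and has utility at most $3$, so $K\le\rho+3\sigma$. A good of her first item has utility $1$ and price at most $K-\delta$, so $\rho+\sigma\le K-\delta$. It follows that $\sigma\ge\delta/2$ and $\rho<K$. If she held a good of utility $-2K/\delta$, its price would be $\rho-2K\sigma/\delta<0$. So she holds only menu goods.

A bundle of menu goods defines a lottery over her menu, and every lottery arises in this way. The bundle and the lottery have the same utility, and the bundle costs $K$ more than the lottery. Hence her bundle defines an optimal lottery.

\emph{The box conditions hold.}
Fix a variable $i$. Let $T_i$ be the amount of goods of $i$ held by dealers of other variables, and let $Z_i$ be the amount of foreign goods held by dealers of $i$. All these goods are free by Lemma~\ref{lem:prices}.

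Call $p_g-K$ the \emph{net value} of one unit of good $g$. The goods of $i$ have total net value zero. The traders' share of them has net value $s_iF_i$, by the definition of the load, and the other dealers' share has net value $-KT_i$. The dealers of $i$ hold the rest, which has net value $KT_i-s_iF_i$. They also hold reference goods of net value zero and foreign goods of net value $-KZ_i$. Each dealer's bundle has net value zero, so
\[
 s_iF_i=K(T_i-Z_i).
\]
If $F_i<0$, then $Z_i>0$, and $s_i=a_i$ by Lemma~\ref{lem:prices}. If $F_i>0$, then $T_i>0$, so some type $(i,c)$ is free. Then $0=K+cs_i\ge K-Ks_i/b_i$, which forces $s_i=b_i$.

We have obtained a menu equilibrium in which trader $t$ chooses her last item with probability $\pi_t=X_{t,g_t}$. This is an SL reduction that uses only the allocation, and Theorem~\ref{thm:menu} completes the proof.
\end{proof}

\section{Conclusion}

Composing the three reductions, each probability of a Nash equilibrium equals $4X_{t,g_t}-1$ for a trader $t$ fixed by the construction. The proof is short because a wire puts a constant load on its input, so wires can be joined in any pattern, including cycles.

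Liu, Tao, and Yan \cite{LTY26} ask whether FIXP-hardness holds when each agent has only three or four utility values. Our construction does not answer this. The traders use at most four values, but the dealers use more.

\section*{Use of AI Tools}
This paper, including its proofs, was written by an AI system. No step relies on a computer calculation.

\appendix
\section{Additional Related Work}

Hardness of approximate HZ equilibria has been extended to constant error, assuming the PCP-for-PPAD conjecture \cite{BLXZ26}, and to three utility values \cite{PSTV26}. For other market models, Garg, Mehta, Vazirani, and Yazdanbod \cite{GMVY17} prove FIXP-hardness of exchange markets with Leontief utilities. The general plan of confining prices to a box with a large background market, and then computing with a few small agents, appears in the price-regulating markets of Chen, Dai, Du, and Teng \cite{CDDT09}. Small FIXP-complete gate sets, including the one from which \cite{Shi26} starts, are given by Filos-Ratsikas, Giannakopoulos, Hollender, Lazos, and Po\c{c}as \cite{FGHLP23}.

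\end{document}
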